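\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\hA}{\widehat A}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\tla}{\widetilde\lambda}
\newcommand{\tK}{\widetilde K}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Sharp Homogenization Rates in Lipschitz Domains and\\
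Contrast-Independent Stress Bounds for Lam\'e--Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the traction problem for an elastic matrix containing
$\e$-periodic inclusions with shear modulus in $(0,\infty)$ and bulk modulus
in $(0,\infty]$. Infinite bulk modulus gives the Lam\'e--Stokes system.
For every bounded Lipschitz domain and every compatible $L^2$ traction, we
prove that the displacement converges at the rate $O(\e)$ in $L^{2d/(d-1)}$.
No regularity of the effective solution is assumed, there is no logarithmic
loss, and both the rate and the exponent are optimal. The errors of the
first-order approximation in gradient and stress are $O(\e)$ in $L^2$ with
weight $\dist(x,\partial\Omega)+\e$. For $C^{1,\kappa}$ boundaries and
H\"older tractions, we bound the displacement gradient and the full stress in
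$L^\infty$. All constants are independent of $\e$ and of both moduli of the
inclusions.
\end{abstract}

\section{Introduction}

An elastic body with small incompressible inclusions is described by the
Lam\'e--Stokes system \cite{FJ1}. Wang \cite{W} recently obtained
homogenization rates and uniform Lipschitz estimates for this system with
fixed moduli. The rate $O(\e)$ in \cite{W} requires a $C^{1,1}$ boundary and
an effective solution in $H^2$. In a body with edges or corners, the effective
solution need not belong to $H^2$. We show that the rate persists in every
Lipschitz domain, and that neither the rate nor the Lipschitz estimate
depends on the moduli of the inclusions. The geometry is that of \cite{W}.

\medskip\noindent\textbf{(G)} The set $\Omega\subset\R^d$, $d\ge2$, is a
bounded connected Lipschitz domain, and $Y=(-\frac12,\frac12)^d$. The set
$\omega\Subset Y$ is a nonempty connected Lipschitz domain with
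$Y\setminus\overline\omega$ connected. For $0<\e<1$,
\[
 Q_k=\e(k+Y),\qquad \Pi_\e=\{k\in\mathbb Z^d:\overline{Q_k}\subset\Omega\},
 \qquad D_\e=\bigcup_{k\in\Pi_\e}\e(k+\omega).
\]

The Lam\'e constants of the matrix are fixed, with $\mu>0$ and
$d\lambda+2\mu>0$. The shear and bulk moduli of the inclusions range over
\begin{equation}\label{range}
 0<\tmu<\infty,\qquad 0<\tK\le\infty .
\end{equation}
We write $\D v$ for the symmetric gradient, $M^\circ$ for the trace-free
symmetric part of a matrix $M$, and $\D^\circ v=(\nabla v)^\circ$. Let
$\mathcal R$ be the space of rigid displacements, and let $V$ consist of the
fields in $H^1(\Omega;\R^d)$ that are orthogonal to $\mathcal R$ in
$L^2(\partial\Omega)$. A traction $g\in H^{-1/2}(\partial\Omega;\R^d)$ is
\emph{compatible} if it annihilates $\mathcal R$. For such $g$, the
displacement $u_\e\in V$ and the stress $\sigma_\e\in L^2(\Omega)$ are
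determined by
\begin{equation}\label{problem}
\begin{cases}
 \int_\Omega\sigma_\e:\nabla\varphi=\langle g,\varphi\rangle
   &\text{for all }\varphi\in H^1(\Omega;\R^d),\\
 \sigma_\e=2\mu\D u_\e+\lambda\diver u_\e\,\I&\text{in }\Omega\setminus D_\e,\\
 \sigma_\e=2\tmu\D^\circ u_\e+p_\e\I,\quad \diver u_\e=p_\e/\tK&\text{in }D_\e .
\end{cases}
\end{equation}
The case $\tK=\infty$ is the Lam\'e--Stokes problem, with pressure $p_\e$.

For $M\in\R^{d\times d}$, let $\chi M$ be the periodic mean-zero displacement
and $\Sigma M$ the periodic divergence-free stress such that
$(My+\chi M,\Sigma M)$ obeys the constitutive laws of \eqref{problem} in
$Y\setminus\omega$ and $\omega$. Both depend linearly on the symmetric part
of $M$. The cell pressure is $\pi M=d^{-1}\tr(\Sigma M)$, and the effective
tensor is $\hA=\int_Y\Sigma$. The effective displacement $u_0\in V$ solves
\begin{equation}\label{effective}
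 \int_\Omega\hA\nabla u_0:\nabla\varphi=\langle g,\varphi\rangle
 \qquad\text{for all }\varphi\in H^1(\Omega;\R^d).
\end{equation}

\subsection{Main results}

Put $\delta(x)=\dist(x,\partial\Omega)$,
$\Omega(t)=\{x\in\Omega:\delta(x)<t\}$ and $c_0=\dist(\omega,\partial Y)$.
For periodic $b$, write $b^\e(x)=b(x/\e)$. The errors of the first-order
approximation are
\[
 w_\e=u_\e-u_0-\e\eta_\e\chi^\e\nabla u_0,\qquad
 s_\e=\sigma_\e-\eta_\e\Sigma^\e\nabla u_0,\qquad
 \eta_\e=\min\Bigl\{1,\Bigl(\frac{2\delta}{c_0\e}-1\Bigr)_+\Bigr\}.
\]
There is no smoothing. The cutoff $\eta_\e$ is needed because $\nabla^2u_0$
may fail to be square integrable. It equals $1$ outside $\Omega(c_0\e)$, and
in particular on every inclusion.

\begin{theorem}[Sharp rates in Lipschitz domains]\label{thm:rate}
Assume \textup{(G)} and \eqref{range}. Let $g$ be compatible and $0<\e<1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
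\item \textbf{Displacement.} If $g\in L^2(\partial\Omega)$, then
\begin{equation}\label{rate1}
 \|u_\e-u_0\|_{L^{2d/(d-1)}(\Omega)}+\|u_\e-u_0\|_{L^2(\partial\Omega)}
 \le C\e\|g\|_{L^2(\partial\Omega)}.
\end{equation}
\item \textbf{Gradient and stress.} If $g\in L^2(\partial\Omega)$, then
\begin{equation}\label{rate2}
 \|w_\e\|_{H^{1/2}(\Omega)}
 +\Bigl(\int_\Omega(\delta+\e)\bigl(|\nabla w_\e|^2+|s_\e|^2\bigr)\Bigr)^{1/2}
 \le C\e\|g\|_{L^2(\partial\Omega)}.
\end{equation}
\item \textbf{Tractions of finite energy.} In all cases,
\begin{equation}\label{rate3}
 \|u_\e-u_0\|_{H^{1/2}(\Omega)}\le C\e^{1/2}\|g\|_{H^{-1/2}(\partial\Omega)}.
\end{equation}
\end{enumerate}
Here $C=C(d,\lambda,\mu,\Omega,\omega)$ does not depend on $\e$, $\tmu$ or $\tK$.
\end{theorem}

Estimate \eqref{rate2} implies, for every $t\ge0$,
\[
 \|w_\e\|_{H^1(\Omega\setminus\Omega(t))}
 +\|p_\e-\pi^\e\nabla u_0\|_{L^2(D_\e\setminus\Omega(t))}
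 \le \frac{C\e}{\sqrt{t+\e}}\,\|g\|_{L^2(\partial\Omega)}.
\]
It therefore contains both the global rate $\e^{1/2}$ and the interior rate
$\e$. Proposition~\ref{prop:sharp} shows that the powers of $\e$ in
\eqref{rate1} and \eqref{rate3} are optimal in every Lipschitz domain. It also
shows that in \eqref{rate1} the exponent $2d/(d-1)$ cannot be raised and the
exponent $2$ of the data cannot be lowered.

\begin{theorem}[Gradient and stress bounds for all moduli]\label{thm:lip}
Assume \textup{(G)}, \eqref{range} and
$\partial\Omega,\partial\omega\in C^{1,\kappa}$, and let $0<\tau<\kappa<1$.
For compatible $g\in C^{0,\tau}(\partial\Omega)$ and $0<\e<1$,
\[
 \|\nabla u_\e\|_{L^\infty(\Omega)}+\|\sigma_\e\|_{L^\infty(\Omega)}
 \le C\|g\|_{C^{0,\tau}(\partial\Omega)},
\]
where $C=C(d,\lambda,\mu,\Omega,\omega,\kappa,\tau)$ does not depend on $\e$,
$\tmu$ or $\tK$.
\end{theorem}

Thus the strain stays bounded in arbitrarily soft inclusions, and the stress
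stays bounded in arbitrarily stiff ones, whatever the ratio $\tK/\tmu$.

\begin{remark}[Other media]\label{rem:other}
The proof of Theorem~\ref{thm:rate} uses only hypothesis (H) of
Section~\ref{sec:stability}. It gives the following further cases.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Theorem~\ref{thm:rate} holds for an arbitrary measurable set
$\omega\Subset Y$, with $C=C(d,\lambda,\mu,\tmu,\Omega,c_0)$.
\item It holds for $\diver(A(x/\e)\nabla u_\e)=0$, where $A$ is any bounded
measurable, uniformly elliptic, periodic elasticity tensor. No boundary
buffer is needed in this case.
\item The estimates for displacements and gradients in both theorems hold for
rigid inclusions.
\end{enumerate}
We do not treat degeneration of the moduli of the matrix.
\end{remark}

\subsection{Related work and proof strategy}

The closest work is \cite{W}, where $\tK=\infty$ and $\tmu$ is fixed.
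Theorem~1.1 there gives the rate $\e$ in $L^2(\Omega)$ when
$\partial\Omega\in C^{1,1}$ and $u_0\in H^2$. Its first-order estimates have
no cutoff, but they assume $u_0\in W^{2,q}$, with $q>2$ for Lipschitz
inclusions in $d\ge3$, and the interior rate again needs a $C^{1,1}$ boundary.
Note that $\|g\|_{L^2(\partial\Omega)}\le C\|u_0\|_{H^2(\Omega)}$.
Theorem~1.2 of \cite{W} is the case $\tK=\infty$ of Theorem~\ref{thm:lip},
with a constant depending on $\tmu$.

For rigid inclusions, Liu and Du \cite{LD} prove the $H^1$ rate $\e^{1/2}$ for
$L^2$ tractions in Lipschitz domains, and a gradient bound for $C^{2,\beta}$
boundaries. Uniformity in one scalar contrast parameter is due to Shen
\cite{S21} for large-scale interior estimates. For strongly elliptic systems
with Dirichlet data, Fu and Jing \cite{FJ2} obtain it for the rate $\e^{1/2}$
and for global Lipschitz estimates. Limits of extreme elastic moduli are
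studied in \cite{AKKL,FJ1}, and nearly incompressible media in \cite{GZ}.

Even for uniformly elliptic systems, the earlier rates that we know of in
Lipschitz domains either assume $u_0\in H^2$ or lose at least a logarithmic
factor. When $u_0\in H^2$, Kenig, Lin and Shen \cite{KLS} prove an estimate of
the form \eqref{rate2}, and Shen \cite{S17} proves the rate $\e$ in
$L^{2d/(d-1)}$. For $L^2$ Neumann data, the $L^2$ rate in \cite{KLS} is
$\e|\ln\e|^{a}$ with $a>1/2$, for symmetric H\"older coefficients. Whether the
logarithm is necessary is left open there. Xu \cite{X} obtains $\e|\ln\e|$ for
measurable coefficients. Remark~\ref{rem:other}(b) removes the logarithm for
the traction problem of elasticity.

Our argument starts from a cell inequality, uniform in the moduli, for fields
that are in equilibrium near the inclusions. We then build a two-scale
approximation that is an exact solution near each inclusion. Modifications of
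this kind near rigid particles appear in \cite{DG,LD}. Flux correctors
\cite{S18} and duality \cite{Su,SZ} reduce the error to an integral
$\e\int\eta_\e\,\mathsf c(\nabla^2u_0,\nabla v)$, where $v$ solves a dual
problem. Taking absolute values here would cost a logarithmic factor. The
point is that the bilinear form $\mathsf c$ has constant coefficients, so that
Dahlberg's bilinear estimate \cite{D,S15} applies.

For Theorem~\ref{thm:lip}, Simon's blow-up method \cite{Si} gives an interface
estimate uniform in the moduli. At large scales we use one duality and
absorption step in place of the iterations of \cite{AL,AS,S17}. This step
rests on an identity for the homogenization commutator
$\sigma_\e-\hA\nabla u_\e$; compare \cite{DGO}.

Sections~\ref{sec:stability} and~\ref{sec:interface} contain the estimates
that are uniform in the moduli. Sections~\ref{sec:rates} and~\ref{sec:lip}
prove the two theorems. The appendices contain three auxiliary proofs.

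\section{Uniform stability and effective elasticity}\label{sec:stability}

\subsection{The cell inequality}

An elasticity tensor is a self-adjoint positive operator on symmetric
matrices, extended by zero on skew matrices. Put $Y'=(1-c_0)Y$, so that
$\omega\Subset Y'\Subset Y$. Fix $\zeta\in C_c^\infty(Y)$ with $\zeta=1$ on
$Y'$. We work under the following hypothesis.

\medskip\noindent\textbf{(H)} $A$ is a periodic measurable elasticity tensor,
with $A$ and $A^{-1}$ bounded. There is $\Lambda\ge1$ such that
$\Lambda^{-1}\le A\le\Lambda$ on $Y\setminus Y'$, and
\begin{equation}\label{H}
 \int_Y\bigl(|\D v|^2+|A\nabla v|^2\bigr)\le\Lambda\int_YA\nabla v:\nabla v
 \quad\text{if }v\in H^1(Y;\R^d),\ \diver(A\nabla v)=0\text{ in }Y'.
\end{equation}
The elasticity tensor $A_\e$ equals $A^\e$ on each $Q_k$ with $k\in\Pi_\e$,
and satisfies $\Lambda^{-1}\le A_\e\le\Lambda$ on the rest of $\Omega$.

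\medskip
Under (H) we set $\sigma_\e=A_\e\nabla u_\e$ and
$\Sigma M=A(M+\nabla(\chi M))$. Constants depend only on $d,\Omega,c_0,\Lambda$,
and never on the bounds for $A$ and $A^{-1}$ in $Y'$. In the setting of
Remark~\ref{rem:other}(b), (H) holds trivially with $c_0=1/4$.

\begin{proposition}[Uniform cell inequality]\label{prop:cell}
Let $A$ and $A_\e$ be the two-phase tensors of \eqref{problem}, with
$0<\tmu,\tK<\infty$. Under \textup{(G)}, hypothesis \textup{(H)} holds with
$\Lambda=\Lambda(d,\lambda,\mu,\omega)$. If $\omega\Subset Y$ is only
measurable, it holds with $\Lambda=\Lambda(d,\lambda,\mu,\tmu,c_0)$.
\end{proposition}

This is proved in Appendix~\ref{app:cell}.

Call $w\in H^1(\Omega;\R^d)$ \emph{balanced} if $\diver(A_\e\nabla w)=0$ in
every core $Q_k'=\e(k+Y')$ with $k\in\Pi_\e$. By \eqref{H} and the
Cauchy--Schwarz inequality, a balanced field satisfies
\begin{equation}\label{balanced}
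 \int_{Q_k\cap\Omega}|\D w|^2\simeq\int_{Q_k\cap\Omega}A_\e\nabla w:\nabla w
 \simeq\int_{Q_k\cap\Omega}|A_\e\nabla w|^2\qquad(k\in\mathbb Z^d).
\end{equation}
For $x\in\overline\Omega$ write $U_r=U_r(x)=\Omega\cap B_r(x)$. Fix
$r_0\in(0,1/3)$ such that every set $\Omega\setminus B_{2r_0}(x)$ contains a
ball of radius $r_0$.

\begin{lemma}[Energy estimates]\label{lem:energy}
Let $w$ be balanced, and suppose that
$\int_\Omega A_\e\nabla w:\nabla\varphi=\int_\Omega F:\nabla\varphi+\langle h,\varphi\rangle$
for all $\varphi\in H^1(\Omega;\R^d)$. If $w\in V$, then
\begin{equation}\label{energy}
 \|w\|_{H^1(\Omega)}+\|A_\e\nabla w\|_{L^2(\Omega)}
 \le C\bigl(\|F\|_{L^2(\Omega)}+\|h\|_{H^{-1/2}(\partial\Omega)}\bigr).
\end{equation}
If $h\in L^2(\partial\Omega)$, $\sqrt d\,\e\le r\le r_0$ and $b\in\R^d$, then
\begin{equation}\label{local}
 \|\nabla w\|_{L^2(U_r)}^2\le Cm\bigl(m+\|\nabla w\|_{L^2(U_{5r})}\bigr),
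\end{equation}
where
$m=r^{-1}\|w-b\|_{L^2(U_{5r})}+\|F\|_{L^2(U_{5r})}+r^{1/2}\|h\|_{L^2(\partial\Omega\cap B_{5r})}$.
\end{lemma}

\begin{proof}
For \eqref{energy}, take $\varphi=w$ and use \eqref{balanced} and Korn's
inequality on $V$.

For \eqref{local}, take $\varphi=\psi(w-b)$, where $0\le\psi\le1$ is a standard
cutoff equal to $1$ on $B_{3r}$ and supported in $B_{4r}$. By the trace
inequality and \eqref{balanced},
\[
 \|\nabla\varphi\|_{L^2(\Omega)}+r^{-1/2}\|\varphi\|_{L^2(\partial\Omega)}
 +\|A_\e\nabla w\|_{L^2(U_{4r})}\le C\bigl(m+\|\nabla w\|_{L^2(U_{5r})}\bigr).
\]
Hence $\int_\Omega\psi A_\e\nabla w:\nabla w$ is bounded by the right side of
\eqref{local}. The cells that meet $B_{2r}$ lie in $B_{3r}$, so
\eqref{balanced} gives the same bound for $\|\D w\|_{L^2(U_{2r})}^2$. Finally,
apply Korn's inequality on $\Omega$ to a cutoff of $w-b$ supported in
$B_{2r}$. This field vanishes on a ball of radius $r_0$ in $\Omega$, so
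$\|\nabla w\|_{L^2(U_r)}\le C\|\D w\|_{L^2(U_{2r})}+Cm$.
\end{proof}

\subsection{Correctors and infinite moduli}\label{sec:limit}

Let $M$ be symmetric. The field $My+\chi M$ minimizes the cell energy, and the
minimum is $\hA M:M$. The competitor $(1-\zeta)My$ vanishes on $Y'$, so
$\hA M:M\le C|M|^2$. Now \eqref{H}, the identity $\int_Y\D(\chi M)=0$ and the
periodic Korn inequality give
\begin{equation}\label{cellbounds}
 \Lambda^{-1}\le\hA\le C,\qquad\|\chi\|_{H^1(Y)}+\|\Sigma\|_{L^2(Y)}\le C .
\end{equation}
The field $\Sigma-\hA$ is divergence free and has mean zero. By
\cite[Proposition~3.1.1]{S18}, there are periodic flux correctors with
\begin{equation}\label{flux}
 (\Sigma M-\hA M)_{i\alpha}=\partial_\gamma(\phi_{\gamma\alpha}M)_i,\qquad
 \phi_{\gamma\alpha}=-\phi_{\alpha\gamma},\qquad\|\phi\|_{H^1(Y)}\le C.
\end{equation}

It suffices to prove both theorems for $\tK<\infty$. To see this, fix
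$\e,g,\tmu$ and let $\tK\to\infty$. By \eqref{energy} and \eqref{cellbounds},
$(u_\e,\sigma_\e)$ and $(\chi,\Sigma)$ are bounded in $H^1\times L^2$. Their
weak limit points solve the problems with $\tK=\infty$. Those problems have
unique solutions: for zero data the energy identity makes the displacement
vanish, and the pressure, extended by zero, is then constant and hence zero.
Thus $\hA$ converges, and $u_0$ converges in $H^1(\Omega)$ and in
$C^2_{\rm loc}(\Omega)$. Since $\eta_\e$ has compact support, $(w_\e,s_\e)$
converges weakly in $H^1\times L^2$. All our estimates pass to the limit by
lower semicontinuity.

If instead $\tK=\tmu\to\infty$, the stress bound forces the limiting strain to
vanish in the inclusions. Testing with fields that are rigid on each inclusion
identifies the limit as the rigid problem. This gives
Remark~\ref{rem:other}(c).

From now on the moduli are finite, except in Proposition~\ref{prop:sharp}. We
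put $\tla=\tK-2\tmu/d$ and note that $\tla+\tmu>0$.

\section{Local interface estimates for all moduli}\label{sec:interface}

This section is needed only for Theorem~\ref{thm:lip}.

\begin{theorem}[Uniform interface estimate]\label{thm:interface}
Assume \textup{(G)} and $\partial\omega\in C^{1,\kappa}$, and let $A$ be the
two-phase tensor. If $u\in H^1(Y;\R^d)$ and $\diver(A\nabla u)=0$ in $Y$, then
\[
 \|\nabla u\|_{L^\infty(Y')}+\|A\nabla u\|_{L^\infty(Y')}\le C\|\nabla u\|_{L^2(Y)},
\]
with $C$ independent of $\tmu$ and $\tK$.
\end{theorem}

When the moduli degenerate, gradient and stress no longer determine each
other. We therefore treat $Z=(G,S)=(\nabla u,A\nabla u)$ as the unknown, and
list equations for $Z$ whose coefficients stay bounded. The signs $+$ and $-$
refer to the matrix and the inclusion. The operators $\curl$ and $\diver$ act
on rows.

In each phase $S$ is symmetric and
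\begin{equation}\label{i1}
 \Delta^2Z=0,\qquad\curl G=0,\qquad\diver S=0 .
\end{equation}
Let $A_+$ be the tensor of the matrix. For suitable $t_1,t_2\in[0,1]$, the
constitutive laws read
\begin{equation}\label{i2}
 S^+=A_+G^+,\qquad(1-t_1)(S^-)^\circ=t_1(G^-)^\circ,\qquad
 (1-t_2)\tr S^-=t_2\tr G^- .
\end{equation}
In the inclusion, $\diver u$ is harmonic and
$\Delta S=2\tmu\Delta G=-2(\tla+\tmu)\nabla^2\diver u$. With
$t_3=\tmu/(\tla+2\tmu)\in[0,1]$, we thus have
\begin{equation}\label{i3}
 \Delta G^-\text{ is symmetric},\qquad
 t_3\diver G^-+(1-t_3)\nabla\tr G^-=0,\qquad\curl\Delta S^-=0 .
\end{equation}
Finally, the Saint-Venant expression
\[
 (\mathsf RS)_{ij}=\partial_d^2S_{ij}+\partial_i\partial_jS_{dd}
 -\partial_d\partial_iS_{dj}-\partial_d\partial_jS_{di}
\]
vanishes on symmetric gradients. Also $\mathsf R(q\I)=\mathsf Q(\nabla^2q)$
for a fixed linear map $\mathsf Q$. Hence
\begin{equation}\label{i4}
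 \mathsf RS^-=t_4\mathsf Q(\Delta S^-)\qquad\text{if }d\ge3,
\end{equation}
where $t_4=-\tla/(2\tla+2\tmu)$. Since $\tla>-2\tmu/d$, we have $|t_4|\le1$
for $d\ge3$. All these equations hold in every orthonormal frame.

\subsection{A Liouville theorem}

\begin{lemma}\label{lem:liouville}
Let $Z^\pm=(G^\pm,S^\pm)$ be continuous on $\{\pm x_d\ge0\}$, with $S^\pm$
symmetric and $|Z^\pm|\le C(1+|x|)^\alpha$ for some $\alpha<1$. Suppose that
\eqref{i1}--\eqref{i4} hold in the open half-spaces, for some
$t_1,t_2,t_3\in[0,1]$ and $t_4\in\R$, and that
\begin{equation}\label{i5}
 (G^+-G^-)e_j=0\quad(j<d),\qquad(S^+-S^-)e_d=0\qquad\text{on }\{x_d=0\}.
\end{equation}
Then $Z^+$ and $Z^-$ are constant.
\end{lemma}

\begin{proof}
\textbf{Step 1: Decaying modes.} Let $\xi\in\R^{d-1}\setminus\{0\}$. We show
that a complex solution of the form
$Z^\pm=(a^\pm+x_db^\pm)e^{i\xi\cdot x'-|\xi||x_d|}$ is zero.

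Since $\curl G=0$, we have $G=\nabla u$ with
$u=-i|\xi|^{-2}\sum_{j<d}\xi_jGe_j$. By \eqref{i5}, $u$ and $Se_d$ are
continuous across $x_d=0$. By \eqref{i2} and \eqref{i1},
\[
 0\le S:\overline G=\partial_d(Se_d\cdot\overline u).
\]
The integral of the right side over $x_d\in\R$ is zero. Hence $\D u=0$ for
$x_d>0$, and by decay $u$ and $Z^+$ vanish there. It follows that $u=0$ and
$S^-e_d=0$ on $\{x_d=0\}$.

Put $\mathsf n=(i\xi,|\xi|)$, so that $\mathsf n\cdot\mathsf n=0$. For $x_d<0$
we have $u=x_du_1e^{\mathsf n\cdot x}$ with $u_1\in\mathbb C^d$, and
$\Delta G^-=2|\xi|\,u_1\otimes\mathsf n\,e^{\mathsf n\cdot x}$. Symmetry of
this matrix gives $u_1=c\,\mathsf n$. The second equation of \eqref{i3} becomes
$(1+t_3)c|\xi|\mathsf n=0$. Thus $G^-=0$.

Write $S^-=(a+x_db)e^{\mathsf n\cdot x}$, where $a$ and $b$ are symmetric and
$ae_d=0$. The last equation of \eqref{i3} gives
$b=c'\,\mathsf n\otimes\mathsf n$, and $\diver S^-=0$ gives
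$a\mathsf n+be_d=0$. The last component of this identity is $c'|\xi|^2=0$.
Hence $b=0$ and $a\mathsf n=0$. If $d=2$, then $\mathsf n$ and $e_2$ form a
basis, so $a=0$. If $d\ge3$, then $\Delta S^-=0$, and \eqref{i4} reads
$|\xi|^2a=0$. Thus $S^-=0$.

\smallskip\noindent\textbf{Step 2: General solutions.} Take the Fourier
transform in $x'$. On $\{\xi\ne0\}$, the equation
$(\partial_d^2-|\xi|^2)^2\widehat Z^\pm=0$ expresses $\widehat Z^\pm$ as a
combination of $e^{\pm|\xi|x_d}$ and $x_de^{\pm|\xi|x_d}$ whose coefficients
are distributions in $\xi$. By interior estimates, all derivatives of $Z^\pm$
grow at most polynomially for $|x_d|\ge1$. The growing exponentials are
therefore absent, and
\[
 \widehat Z^\pm=(a^\pm+x_db^\pm)e^{-|\xi||x_d|}\qquad\text{on }\{\xi\ne0\}.
\]
The hypotheses become a linear system $P(\xi)(a^+,b^+,a^-,b^-)=0$, with $P$
smooth for $\xi\neq0$. By Step~1, $P(\xi)$ is injective, so it has the smooth
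left inverse $(P^*P)^{-1}P^*$. Hence $\widehat Z^\pm(\cdot,x_d)$ is supported
at $\xi=0$, and $Z^\pm$ is a polynomial in $x'$. By the growth bound it does
not depend on $x'$. It is then a cubic polynomial in $x_d$, and so it is
constant.
\end{proof}

\subsection{Blow-up}

\begin{proof}[Proof of Theorem~\ref{thm:interface}]
Let $\alpha=\kappa/4$, and let $\|Z\|_\alpha$ be the sum of the
$C^{0,\alpha}$ norms of $Z$ on $\overline\omega$ and on
$\overline{Y'}\setminus\omega$. For fixed finite moduli this norm is finite,
by the piecewise regularity theorem of Li and Nirenberg
\cite[Theorem~1.1]{LN}. We prove that
$\|Z\|_\alpha\le C\|\nabla u\|_{L^2(Y)}$.

If this fails, there are sequences of moduli and solutions with
$\|Z_n\|_\alpha=1$ and $\|\nabla u_n\|_{L^2(Y)}\to0$. By
Proposition~\ref{prop:cell}, $Z_n\to0$ in $L^2(Y)$, and hence uniformly on
$Y'$. There are therefore points $x_n,y_n\in Y'$ in the same phase with
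\[
 |Z_n(x_n)-Z_n(y_n)|\ge\tfrac14r_n^\alpha,\qquad 0<r_n=|x_n-y_n|\to0 .
\]
Interior estimates for biharmonic functions give
$|\nabla Z_n|\le C\dist(\cdot,\partial\omega)^{\alpha-1}$ on $Y'$. This forces
$\dist(x_n,\partial\omega)\le Cr_n$. Move a point of $\partial\omega$ nearest
to $x_n$ to the origin, and rotate so that the outer normal there is $e_d$. Set
\[
 \widetilde Z_n^\pm(x)=r_n^{-\alpha}\bigl(Z_n^\pm(r_nx)-Z_n^\pm(0)\bigr),
\]
and extend each of these functions to $\R^d$ with bounded H\"older seminorm.
The rescaled phases converge to the two half-spaces. Along a subsequence,
$\widetilde Z_n^\pm\to Z^\pm$ locally uniformly, and the parameters in
\eqref{i2}--\eqref{i4} converge. We have $|Z^\pm|\le C|x|^\alpha$, and one of
$Z^\pm$ is nonconstant on its closed half-space.

Equations \eqref{i1}--\eqref{i4} hold for $\widetilde Z_n^\pm$, because the
subtracted constants satisfy \eqref{i2}. They pass to the limit. On the
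interface, with normal $\nu$, the jump $[S_n]=S_n^+-S_n^-$ satisfies
$[S_n]\nu=0$. Hence
\[
 \bigl([S_n](z)-[S_n](0)\bigr)\nu(z)=-[S_n](0)\bigl(\nu(z)-e_d\bigr)=O(|z|^\kappa).
\]
The same computation applies to $[G_n]$ with tangent vectors in place of
$\nu$. Since $\kappa>\alpha$, the limit satisfies \eqref{i5}. This contradicts
Lemma~\ref{lem:liouville}.
\end{proof}

\section{Quantitative homogenization}\label{sec:rates}

We now assume only (H) and that $\Omega$ is a bounded connected Lipschitz
domain.

\subsection{The effective system in a Lipschitz domain}

Call $Z$ \emph{$\hA$-harmonic} if $\diver(\hA\nabla Z)=0$; for matrix fields
this is meant column by column. In a bounded Lipschitz domain $O$, let
$\delta_O$ be the distance to $\partial O$ and $N$ the nontangential maximal
function. We use three known results. Their constants depend only on the
domain and the ellipticity bounds in \eqref{cellbounds}.

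\begin{enumerate}[label=\textbf{(E\arabic*)},leftmargin=*]
\item If $v\in H^1(\Omega)$ is $\hA$-harmonic with traction
$h\in L^2(\partial\Omega)$, then
$\|N(\nabla v)\|_{L^2(\partial\Omega)}\le C(\|h\|_{L^2(\partial\Omega)}+\|\nabla v\|_{L^2(\Omega)})$.
This is due to Verchota; see \cite[Theorem~1.1]{GSS}.
\item If $Z$ is $\hA$-harmonic in $O$, then
$\|NZ\|_{L^2(\partial O)}\simeq\|\delta_O^{1/2}\nabla Z\|_{L^2(O)}+\|Z\|_{L^2(O)}$;
see \cite{DKPV}.
\item Every $W\in H^1_{\rm loc}(O)$ satisfies
$\|W\|_{H^{1/2}(O)}\le C(\|\delta_O^{1/2}\nabla W\|_{L^2(O)}+\|W\|_{L^2(O)})$;
see \cite[proof of Theorem~4.1]{JK}.
\end{enumerate}

Write $[W]_E^2=\int_E\int_E|W(x)-W(y)|^2|x-y|^{-d-1}$. For a ball or cube $E$
of diameter $r$,
\begin{equation}\label{fracP}
 \int_E\Bigl|W-\fint_EW\Bigr|^2\le Cr[W]_E^2 .
\end{equation}
Fix a Whitney covering of $\Omega$ by balls $B^j$ with centers $y_j$ and radii
$r_j=c\,\delta(y_j)\le r_0$, where $c\le1/10$, such that the balls $5B^j$ have
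bounded overlap. Define
\[
 \mathcal MW(z)=\sup_{0<r\le\diam\Omega}r^{-d}\int_{U_r(z)}|W|,\qquad
 \|W\|_\X=\|W\|_{H^{1/2}(\Omega)}+\|\mathcal MW\|_{L^2(\partial\Omega)} .
\]
The dual problem is to find $v\in V$ with
\begin{equation}\label{dual}
 \int_\Omega\hA\nabla v:\nabla\varphi
 =\int_\Omega f\cdot\varphi+\int_{\partial\Omega}h\cdot\varphi
 \qquad(\varphi\in V).
\end{equation}
We have $H^1=V\oplus\mathcal R$. An identity of this kind on $V$ therefore
extends to $H^1$ once a traction $\varrho\in\mathcal R$ is added to balance the
load. The size of $\varrho$ is controlled by the restriction of the load to
$\mathcal R$.

The next two lemmas are proved in Appendix~\ref{app:effective}. The second is a
version of Dahlberg's bilinear estimate.

\begin{lemma}[Endpoint regularity]\label{lem:dual}
Let $f\in C_c^\infty(\Omega;\R^d)$ and $h\in L^2(\partial\Omega;\R^d)$, and let
$\|f\|_*$ be the norm of $f$ in the dual of $H^{1/2}(\Omega)$. The solution of
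\eqref{dual} satisfies
$\|\nabla v\|_\X\le C(\|f\|_*+\|h\|_{L^2(\partial\Omega)})$.
\end{lemma}

\begin{lemma}[Layer and bilinear estimates]\label{lem:bilinear}
Let $W$ be a scalar function and let $Z$ be $\hA$-harmonic in $\Omega$. Then
\begin{gather}
 \|W\|_{L^2(\Omega(t))}\le Ct^{1/2}\|W\|_\X\qquad(t>0),\label{layer}\\
 \Bigl|\int_\Omega\eta_\e W\,\nabla Z\Bigr|
 \le C\|W\|_\X\,\|\delta^{1/2}\nabla Z\|_{L^2(\Omega)}.\label{bilinear}
\end{gather}
\end{lemma}

Lemma~\ref{lem:dual} with $f=0$, together with (E1), (E2) and interior
estimates, gives
\begin{equation}\label{u0}
 \|\nabla u_0\|_\X+\|\delta^{1/2}\nabla^2u_0\|_{L^2(\Omega)}
 +\|\delta^{3/2}\nabla^3u_0\|_{L^2(\Omega)}\le C\|g\|_{L^2(\partial\Omega)}.
\end{equation}

\subsection{A balanced approximation and its residual}

Let $\theta$ be a mollification of $\mathbf 1_Y$ with a nonnegative kernel
supported in $B_{c_0/2}$. Put $\theta_k(x)=\theta(x/\e-k)$ and
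$\zeta_k(x)=\zeta(x/\e-k)$. The functions $\theta_k$ form a partition of
unity. Each is supported in the concentric cube $2Q_k$ and equals $1$ on
$Q_k'$. Write $x_k=\e k$ and $\delta_k=\delta(x_k)$.

For $v\in H^1(\Omega;\R^d)$, let $M_k=\fint_{Q_k}\nabla v$ if
$\overline{3Q_k}\subset\Omega$, and let $M_k=0$ otherwise. Define
\[
 \Phi=\sum_k\theta_kM_k,\qquad \ell_k=\fint_{Q_k}v+M_k(x-x_k),\qquad
 Tv=v+\e\chi^\e\Phi+\sum_{k\in\Pi_\e}\zeta_k(\ell_k-v).
\]
Then $Tv=v$ near $\partial\Omega$. On each core,
$Tv=\ell_k+\e\chi^\e M_k$. Thus \emph{$Tv$ is balanced}.

From now on $k$ ranges over the cells that meet $\Omega$. Let $J$ be the set of
those $k$ with $\delta_k\ge10\sqrt d\,\e$, and put
\[
 \mathsf e_k(v)=\|\nabla v-M_k\|_{L^2(3Q_k)}\quad(k\in J),\qquad
 \mathsf e_k(v)=\|\nabla v\|_{L^2(\Omega\cap3Q_k)}\quad(k\notin J).
\]
For $k\notin J$ we have $\Omega\cap3Q_k\subset\Omega(C\e)$. Use \eqref{layer}
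for these cells. For $k\in J$, use \eqref{fracP} in the case of $v$, and
Poincar\'e's inequality with \eqref{u0} in the case of $u_0$. This gives
\begin{equation}\label{sums}
 \sum_k\mathsf e_k(v)^2\le C\e\|\nabla v\|_\X^2,\qquad
 \sum_k(\delta_k+\e)\,\mathsf e_k(u_0)^2\le C\e^2\|g\|_{L^2(\partial\Omega)}^2 .
\end{equation}
Write $\mathsf G(y)M=M+\nabla(\chi M)(y)$.

\begin{lemma}[Residual]\label{lem:residual}
There is a linear map $v\mapsto F[v]\in L^2(\Omega;\R^{d\times d})$ such that
\begin{gather}
 \int_\Omega(\hA\nabla v-A_\e\nabla Tv):\nabla\varphi
 =\int_\Omega F[v]:\nabla\varphi\qquad(\varphi\in H^1(\Omega;\R^d)),\label{res}\\
 \|F[v]\|_{L^2(Q_k\cap\Omega)}
 +\|\nabla Tv-\mathsf G^\e M_k\|_{L^2(Q_k\cap\Omega)}\le C\mathsf e_k(v).\label{resloc}
\end{gather}
Moreover, there is a bilinear form $\mathsf c$, independent of $k$ and $\e$ and
of norm at most $C$, such that
\begin{equation}\label{quadratic}
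 \int_{Q_k}F[P]:\mathsf G^\e M=\e^{d+1}\mathsf c(\nabla^2P,M)
\end{equation}
for all $k\in J$, all matrices $M$ and all polynomial fields $P$ of degree at
most two.
\end{lemma}

\begin{proof}
If $Q_j$ is a neighbor of $Q_k$, then $|M_j-M_k|\le C\e^{-d/2}\mathsf e_k(v)$.
Hence
\begin{equation}\label{Phi}
 |\Phi-M_k|+\e|\nabla\Phi|\le C\e^{-d/2}\mathsf e_k(v)\qquad\text{on }Q_k .
\end{equation}
We have $\nabla Tv=\mathsf G^\e\Phi+\Theta$, where
\[
 \Theta=\nabla v-\Phi+\e\chi^\e\nabla\Phi+\nabla\sum_{k\in\Pi_\e}\zeta_k(\ell_k-v).
\]
The field $\Theta$ vanishes on the cores, so $|A_\e\Theta|\le\Lambda|\Theta|$.
The function $\ell_k-v$ has mean zero on $Q_k$. By \eqref{Phi},
\eqref{cellbounds} and Poincar\'e's inequality,
\begin{equation}\label{Theta}
 \|\Theta\|_{L^2(Q_k\cap\Omega)}+\|A_\e\Theta\|_{L^2(Q_k\cap\Omega)}\le C\mathsf e_k(v).
\end{equation}
The field $\Phi$ has compact support in $\Omega$, and $A_\e=A^\e$ on that
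support. Thus $A_\e\nabla Tv=\Sigma^\e\Phi+A_\e\Theta$. By \eqref{flux},
\[
 \int_\Omega(\hA-\Sigma^\e)\Phi:\nabla\varphi
 =\e\int_\Omega(\phi^\e_{\gamma\alpha}\partial_\gamma\Phi)_i\,\partial_\alpha\varphi_i .
\]
So \eqref{res} holds with
$F[v]=\hA(\nabla v-\Phi)-A_\e\Theta+\e\phi^\e\nabla\Phi$. Estimate
\eqref{resloc} follows from \eqref{Phi} and \eqref{Theta}.

For $k\in J$, no neighbor of $Q_k$ is affected by the truncation in the
definition of the $M_j$. The formula for $F[v]$ on such cells therefore
commutes with lattice translations and with scaling. By \eqref{resloc} it
annihilates affine fields. Hence $F[P](x_k+\e y)=\e\,\mathsf F(y)\nabla^2P$
for $y\in Y$, where $\mathsf F$ does not depend on $k$ or $\e$, and
$\|\mathsf F\|_{L^2(Y)}\le C$. Take
$\mathsf c(B,M)=\int_Y\mathsf FB:\mathsf GM$.
\end{proof}

Take $\varphi=u_\e$ in \eqref{res}. Since $Tv=v$ on $\partial\Omega$, we have
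$\int_\Omega A_\e\nabla Tv:\nabla u_\e=\langle g,v\rangle$, and so
\begin{equation}\label{commutator}
 \int_\Omega\hA\nabla v:\nabla(u_\e-u_0)=\int_\Omega F[v]:\nabla u_\e
 \qquad(v\in H^1(\Omega;\R^d)).
\end{equation}
The next lemma is the step that avoids the logarithm.

\begin{lemma}[Cancellation]\label{lem:cancel}
For $g\in L^2(\partial\Omega)$ and $v\in H^1(\Omega;\R^d)$,
\[
 \Bigl|\int_\Omega F[u_0]:\nabla Tv\Bigr|
 \le C\e\|g\|_{L^2(\partial\Omega)}\|\nabla v\|_\X .
\]
\end{lemma}

\begin{proof}
Normalize both norms to $1$, and let $M_k$ be the matrices associated with
$v$. By \eqref{sums}, $\sum_k\mathsf e_k(u_0)\mathsf e_k(v)\le C\e$. For
$k\notin J$ we have $\|\mathsf G^\e M_k\|_{L^2(Q_k)}\le C\mathsf e_k(v)$.
Hence \eqref{resloc} gives
\[
 \int_\Omega F[u_0]:\nabla Tv
 =\sum_{k\in J}\int_{Q_k}F[u_0]:\mathsf G^\e M_k+O(\e).
\]
For $k\in J$, let $P_k$ be the second-order Taylor polynomial of $u_0$ at
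$x_k$. Interior estimates give
$\sup_{3Q_k}|\nabla^3u_0|\le C\e^{-d/2}\|\nabla^3u_0\|_{L^2(5Q_k)}$, and
therefore
\[
 \mathsf e_k(u_0-P_k)+\e\|\nabla^2u_0-\nabla^2P_k\|_{L^2(Q_k)}
 \le C\e^2\|\nabla^3u_0\|_{L^2(5Q_k)} .
\]
Apply \eqref{quadratic} to $P_k$ and \eqref{resloc} to $u_0-P_k$. Since
$\e^dM_k=\int_{Q_k}\nabla v$, we obtain
\[
 \int_{Q_k}F[u_0]:\mathsf G^\e M_k
 =\e\int_{Q_k}\mathsf c(\nabla^2u_0,\nabla v)
 +O\bigl(\e^2\|\nabla^3u_0\|_{L^2(5Q_k)}\|\nabla v\|_{L^2(Q_k)}\bigr).
\]
On $5Q_k$ we have $\delta\simeq\delta_k$. The remainders thus sum to at most
\[
 C\e^2\|\delta^{3/2}\nabla^3u_0\|_{L^2(\Omega)}
 \|\delta^{-3/2}\nabla v\|_{L^2(\Omega\setminus\Omega(\e))}
 \le C\e^2\Bigl(\sum_{j\ge0}(2^j\e)^{-2}\Bigr)^{1/2}\le C\e,
\]
by \eqref{u0} and \eqref{layer}.

The indicator function of $\bigcup_{k\in J}Q_k$ differs from $\eta_\e$, up to
a null set, only where $c_0\e/2\le\delta\le C\e$. On that set the $L^2$ norms
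of $\nabla^2u_0$ and $\nabla v$ are at most $C\e^{-1/2}$ and $C\e^{1/2}$.
Consequently
\[
 \int_\Omega F[u_0]:\nabla Tv
 =\e\int_\Omega\eta_\e\,\mathsf c(\nabla^2u_0,\nabla v)+O(\e).
\]
The coefficients of $\mathsf c$ are constant. So the last integral is bounded
by \eqref{bilinear} and \eqref{u0}, with $Z=\partial_ju_0$ and $W$ an entry of
$\nabla v$.
\end{proof}

\subsection{Convergence rates and optimality}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The space $H^{1/2}(\Omega)$ is reflexive, and only its zero element annihilates
$C_c^\infty(\Omega)$. Hence $C_c^\infty(\Omega)$ is dense in its dual. Let $v$
solve \eqref{dual} with $h=0$. By \eqref{commutator}, \eqref{resloc},
\eqref{sums} and Lemma~\ref{lem:dual},
\[
 \Bigl|\int_\Omega f\cdot(u_\e-u_0)\Bigr|
 \le C\e^{1/2}\|f\|_*\|\nabla u_\e\|_{L^2(\Omega)} .
\]
With \eqref{energy}, this proves (iii). For (i) and (ii), let
$\|g\|_{L^2(\partial\Omega)}=1$.

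\smallskip\noindent\textbf{Step 1: Energy and duality.} The field
$z=u_\e-Tu_0$ belongs to $V$ and is balanced. By \eqref{res},
\begin{equation}\label{zeq}
 \int_\Omega A_\e\nabla z:\nabla\varphi=\int_\Omega F[u_0]:\nabla\varphi
 \qquad(\varphi\in H^1(\Omega;\R^d)).
\end{equation}
By \eqref{resloc} and \eqref{sums},
$\|(\delta+\e)^{1/2}F[u_0]\|_{L^2(\Omega)}\le C\e$. Hence \eqref{energy} gives
$\|z\|_{H^1(\Omega)}\le C\e^{1/2}$.

Let $v$ solve \eqref{dual}. Use \eqref{res} with $\varphi=z$, and then
\eqref{zeq} with $\varphi=Tv$. This yields
\[
 \int_\Omega f\cdot z+\int_{\partial\Omega}h\cdot z
 =\int_\Omega F[v]:\nabla z+\int_\Omega F[u_0]:\nabla Tv .
\]
Both terms on the right are at most $C\e\|\nabla v\|_\X$ in absolute value,
the first by \eqref{sums} and \eqref{resloc}, and the second by
Lemma~\ref{lem:cancel}. Lemma~\ref{lem:dual} now gives
\begin{equation}\label{zhalf}
 \|z\|_{H^{1/2}(\Omega)}+\|z\|_{L^2(\partial\Omega)}\le C\e .
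\end{equation}

\smallskip\noindent\textbf{Step 2: The weighted estimate.} Apply \eqref{local}
to $z$ on each Whitney ball with $r_j\ge\sqrt d\,\e$, taking
$b=\fint_{5B^j}z$. By \eqref{fracP} and \eqref{zhalf}, the corresponding
quantities $m_j$ satisfy
\[
 \sum_jr_jm_j^2\le C[z]_\Omega^2+C\int_\Omega\delta|F[u_0]|^2\le C\e^2 .
\]
The remaining Whitney balls lie in $\Omega(C\e)$. Multiply \eqref{local} by
$r_j$ and sum. For $X=\|\delta^{1/2}\nabla z\|_{L^2(\Omega)}$ we find
\[
 X^2\le C\e\|\nabla z\|_{L^2(\Omega)}^2+C\e(\e+X),
\]
so $X\le C\e$. The weight $\delta+\e$ is comparable to a constant on each
cell. By \eqref{balanced} and Step~1,
\begin{equation}\label{zweight}
 \int_\Omega(\delta+\e)\bigl(|\nabla z|^2+|A_\e\nabla z|^2\bigr)\le C\e^2 .
\end{equation}

\smallskip\noindent\textbf{Step 3: The unsmoothed approximation.} Let
$M_k,\Phi,\ell_k,\Theta$ now be associated with $u_0$, and put
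$\Psi=\Phi-\eta_\e\nabla u_0$. Then
\[
 w_\e-z=\e\chi^\e\Psi+\sum_{k\in\Pi_\e}\zeta_k(\ell_k-u_0),\qquad
 s_\e-A_\e\nabla z=\Sigma^\e\Psi+A_\e\Theta .
\]
For $k\in J$, apply interior estimates to $\nabla u_0-M_k$ in $3Q_k$. For
$k\notin J$, apply them to $\nabla u_0$ in balls of radius $c_0\e/4$ centered
in the support of $\eta_\e$. Together with \eqref{Phi}, this gives
$|\Psi|+\e|\nabla\Psi|\le C\e^{-d/2}\mathsf e_k(u_0)$ on $Q_k\cap\Omega$.
Hence the $L^2(Q_k\cap\Omega)$ norms of
\[
 \e^{-1}(w_\e-z),\qquad\nabla(w_\e-z),\qquad s_\e-A_\e\nabla z
\]
are at most $C\mathsf e_k(u_0)$. Now \eqref{rate2} follows from \eqref{sums},
\eqref{zhalf}, \eqref{zweight}, and (E3) applied to $w_\e-z$.

Let $q=2d/(d-1)$, so that $H^{1/2}(\Omega)\subset L^q(\Omega)$ and
$H^1(Y)\subset L^q(Y)$. Interior estimates on each cell, followed by
\eqref{u0}, give
\[
 \|\eta_\e\chi^\e\nabla u_0\|_{L^q(\Omega)}
 \le C\|\chi\|_{L^q(Y)}\|\nabla u_0\|_{L^q(\Omega)}\le C .
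\]
With \eqref{rate2}, this bounds the first term of \eqref{rate1}. The second
term is bounded by \eqref{zhalf}, because $z=u_\e-u_0$ on $\partial\Omega$.
\end{proof}

The lower bound below localizes the argument of \cite{W}, which exploits the
mismatch between $\diver u_0$ and the constraint in the inclusions.

\begin{proposition}[Optimality]\label{prop:sharp}
Assume \textup{(G)} and $\tK=\infty$, and fix $\tmu$. There are a sequence
$\e\to0$ and nonzero bounded compatible tractions $g=g_\e$ such that, for all
$1\le p,q\le\infty$ and some $c>0$ independent of $\e$,
\[
\begin{aligned}
 \|u_\e-u_0\|_{L^q(\Omega)}&\ge c\,\e^{1+\frac dq-\frac{d-1}p}\|g\|_{L^p(\partial\Omega)},\\
 \|u_\e-u_0\|_{H^{1/2}(\Omega)}&\ge c\,\e^{1/2}\|g\|_{H^{-1/2}(\partial\Omega)}.
\end{aligned}
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the fundamental matrix of the effective system. Its symbol is
invertible, so some column of $\Gamma$ has nonzero divergence. That divergence
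is a locally integrable function, homogeneous of degree $1-d$. Hence some
first derivative $Z$ of this column has $\diver Z\not\equiv0$ on
$\R^d\setminus\{0\}$. On this connected set $Z$ is $\hA$-harmonic and real
analytic, and $|\nabla Z(y)|\le C|y|^{-d}$.

By the interior and exterior cone conditions, for small $\e$ there are points
$y_\e$ and $z_\e$ with $B_{2c\e}(y_\e)\subset D_\e$, $\dist(z_\e,\Omega)\ge\e$
and $|y_\e-z_\e|\le C\e$. Along a sequence, $(y_\e-z_\e)/\e$ converges. So
$z_\e+\e B\subset D_\e$ for a fixed ball $B$. By analyticity there is
$\psi\in C_c^\infty(B)$ with $\int\psi\diver Z=1$.

Let $g$ be the effective traction of $\e Z((x-z_\e)/\e)$. This field equals
$u_0$ modulo $\mathcal R$. The decay of $\nabla Z$ gives
$\|g\|_{L^p(\partial\Omega)}\le C\e^{(d-1)/p}$ and
$\|g\|_{H^{-1/2}(\partial\Omega)}\le C\|\D u_0\|_{L^2(\Omega)}\le C\e^{d/2}$.
Since $\diver u_\e=0$ in $D_\e$,
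\[
 \e^d=\int_\Omega\psi\Bigl(\frac{x-z_\e}\e\Bigr)\diver(u_0-u_\e)
 \le C\e^{d-1-d/q}\|u_\e-u_0\|_{L^q(\Omega)} .
\]
This proves the first bound. The second follows from the case $q=2d/(d-1)$ and
Sobolev's inequality.
\end{proof}

\section{Uniform Lipschitz and stress estimates}\label{sec:lip}

Let $\partial\Omega\in C^{1,\kappa}$. Decreasing $\tau$ only strengthens
Theorem~\ref{thm:lip}, so we assume $\tau\le1/2$. We use the classical Schauder
estimate for a constant elasticity tensor; see \cite[Section~9]{S17}. Let
$x\in\overline\Omega$ and $0<r\le1+\diam\Omega$. If $v$ solves the system in
$U_{2r}$ with body force $f$, and has traction $h$ on
$\partial\Omega\cap B_{2r}$, then
\begin{equation}\label{schauder}
 \|\nabla v\|_{L^\infty(U_r)}+r^\tau[\nabla v]_{C^{0,\tau}(U_r)}
 \le C\bigl(r^{-d/2}\|\nabla v\|_{L^2(U_{2r})}+r\|f\|_\infty
 +\|h\|_\infty+r^\tau[h]_{C^{0,\tau}}\bigr).
\end{equation}
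The norms of $f$ and $h$ are taken in $B_{2r}$. We also use Poincar\'e's
inequality in the form
\begin{equation}\label{poincare}
 \Bigl\|\varphi-\fint_{U_r}\varphi\Bigr\|_{L^2(U_r)}
 \le Cr\|\nabla\varphi\|_{L^2(U_{C_1r})},\qquad C_1=C_1(\Omega)\ge1 .
\end{equation}

\begin{proposition}[Large-scale bound up to the boundary]\label{prop:large}
Assume \textup{(H)}. For every $x\in\overline\Omega$,
\[
 \|\nabla u_\e\|_{L^2(U_{\sqrt d\,\e}(x))}
 \le C\e^{d/2}\|g\|_{C^{0,\tau}(\partial\Omega)} .
\]
\end{proposition}

\begin{proof}
Let $\|g\|_{C^{0,\tau}(\partial\Omega)}=1$. Then $|\nabla u_0|\le C$ by
\eqref{schauder}. Put $R=L\e$, where $L\ge\sqrt d$ will be fixed at the end;
until then, constants do not depend on $L$. If $R>r_0$, the claim follows from
\eqref{energy}. So assume $R\le r_0$, and set
\[
 \mathsf m=\sup_{x\in\overline\Omega}R^{-d/2}\|\nabla u_\e\|_{L^2(U_R(x))}<\infty .
\]
By covering, $\|\nabla u_\e\|_{L^2(U_s(x))}\le Cs^{d/2}\mathsf m$ for $s\ge R$.

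\smallskip\noindent\textbf{Step 1: Decay of a dual solution.} Fix $x$. Let $f$
be supported in $U_{6R}(x)$, with $\int f=0$ and $|f|\le R^{-d-1}$. By
\eqref{poincare},
\begin{equation}\label{fbound}
 \Bigl|\int_\Omega f\cdot\varphi\Bigr|
 \le CR^{-d/2}\|\nabla\varphi\|_{L^2(U_{6C_1R}(x))} .
\end{equation}
Let $v$ solve \eqref{dual} with $h=0$. By \eqref{fbound}, its traction is a
rigid field of size at most $C$. We claim that
\begin{equation}\label{decay}
 \|\nabla v\|_{L^2(\Omega\setminus B_s(x))}\le C(R+s)^{-d/2}\qquad(s\ge0).
\end{equation}
For $s\le12C_1R$ this is the energy estimate. Let $12C_1R<s\le\diam\Omega$,
and let $G$ vanish on $B_s(x)$, with $\|G\|_{L^2(\Omega)}=1$. Define $v'\in V$
by $\int\hA\nabla v':\nabla\varphi=\int G:\nabla\varphi$ for $\varphi\in V$.
Then $\|\nabla v'\|_{L^2(\Omega)}\le C$. In $U_s(x)$ the field $v'$ is
$\hA$-harmonic, and its traction is a rigid field of size at most $C$. By
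\eqref{schauder}, $|\nabla v'|\le Cs^{-d/2}$ on $U_{s/2}(x)$. Hence
$|\int G:\nabla v|=|\int f\cdot v'|\le Cs^{-d/2}$ by \eqref{fbound}. This
proves \eqref{decay}.

Apply \eqref{schauder} to $v$ at a point $y\in Q_k\cap\Omega$. Take
$r=|y-x|/4$ if $|y-x|\ge12R$, and $r=3R$ otherwise. In both cases
$3Q_k\subset B_r(y)$. With $s_k=R+|x_k-x|$, we obtain from \eqref{decay}
\[
 \mathsf e_k(v)\le C\e^{d/2}s_k^{-d}(\e/s_k)^\tau\quad(k\in J),\qquad
 \mathsf e_k(v)\le C\e^{d/2}s_k^{-d}\quad(k\notin J).
\]

\smallskip\noindent\textbf{Step 2: Oscillation of $u_\e$.} Let $s=2^jR$ with
$j\ge0$. At most $C(s/\e)^d$ cells satisfy $s\le s_k<2s$, and at most
$C(s/\e)^{d-1}$ of them lie outside $J$. Since $\tau\le1/2$, the sum of
$\mathsf e_k(v)^2$ over these cells is at most $Cs^{-d}(\e/s)^{2\tau}$. By
\eqref{commutator} and \eqref{resloc},
\[
 \Bigl|\int_\Omega f\cdot(u_\e-u_0)\Bigr|
 \le C\sum_{j\ge0}\Bigl(\frac\e{2^jR}\Bigr)^\tau\mathsf m\le CL^{-\tau}\mathsf m .
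\]
Also $|\int f\cdot u_0|\le C$ by \eqref{fbound}. Take the supremum over $f$.
With $b=\fint_{U_{6R}}u_\e$, we get
\[
 \|u_\e-b\|_{L^1(U_{6R})}\le CR^{d+1}(1+L^{-\tau}\mathsf m).
\]

\smallskip\noindent\textbf{Step 3: Absorption.} Let $0<\gamma<1$. Apply
\eqref{poincare} on the balls of radius $\gamma R$ centered at a maximal
$\gamma R$-separated subset of $U_{5R}$. This gives
\[
 \|u_\e-b\|_{L^2(U_{5R})}\le C\gamma R\|\nabla u_\e\|_{L^2(U_{6C_1R})}
 +C(\gamma R)^{-d/2}\|u_\e-b\|_{L^1(U_{6R})} .
\]
Now use \eqref{local} with $w=u_\e$, $F=0$, $h=g$ and $r=R$. There
$m\le CR^{d/2}\beta$, where
\[
 \beta=\gamma\mathsf m+\gamma^{-d/2}(1+L^{-\tau}\mathsf m).
\]
Taking the supremum over $x$ gives $\mathsf m^2\le C\beta(\beta+\mathsf m)$,
and hence $\mathsf m\le C\beta$. Choose first $\gamma$ small and then $L$
large. We obtain $\mathsf m\le C$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
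By Proposition~\ref{prop:cell}, the constant in Proposition~\ref{prop:large}
does not depend on $\tmu$ or $\tK$. On a core $Q_k'$ with $k\in\Pi_\e$,
Theorem~\ref{thm:interface} gives after rescaling
\[
 |\nabla u_\e|+|\sigma_\e|\le C\e^{-d/2}\|\nabla u_\e\|_{L^2(Q_k)}
 \le C\|g\|_{C^{0,\tau}(\partial\Omega)} .
\]
Every other point of $\Omega$ is at distance at least $c_0\e/2$ from $D_\e$.
At such a point, apply \eqref{schauder} to the tensor $A_+$ with $r=c_0\e/4$,
and then use Proposition~\ref{prop:large}. The case $\tK=\infty$ follows from
Section~\ref{sec:limit}.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:cell}}\label{app:cell}

Only \eqref{H} needs proof. Let $v$ be as in \eqref{H} and put
$\sigma=A\nabla v$. In $\omega$ we have $\sigma=2\tmu\D^\circ v+p\I$, where
$p=\tK\diver v$.

Assume first (G), and put $E=\|\D v\|_{L^2(Y\setminus\overline\omega)}$. It
suffices to bound $\D v$ and $\sigma$ in $L^2(\omega)$ by $CE$. In the next
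two paragraphs, unmarked norms are those of $L^2(\omega)$.

\smallskip\noindent\textbf{Strain.} After subtracting a rigid displacement, we
have $\|v\|_{H^1(Y\setminus\overline\omega)}\le CE$. Extend
$v|_{Y\setminus\overline\omega}$ to $\omega$, and correct the extension with
Bogovski\u{\i}'s operator. This gives $v_1\in H^1(\omega)$ with constant
divergence, such that $\|\nabla v_1\|\le CE$ and
$\varphi=v-v_1\in H_0^1(\omega)$. Test
$\tmu\Delta v+(\tla+\tmu)\nabla\diver v=0$ with $\varphi$. Since
$\int_\omega\diver v_1\diver\varphi=0$,
\[
 \tmu\int_\omega\nabla v:\nabla\varphi=-(\tla+\tmu)\|\diver\varphi\|^2\le0 .
\]
Hence $\|\nabla v\|\le\|\nabla v_1\|\le CE$.

\smallskip\noindent\textbf{Stress.} Given $\varphi\in H^1(\omega)$, subtract a
rigid displacement, extend the result to $H^1_0(Y')$, and test the equation.
Korn's inequality on $\omega$ gives
\begin{equation}\label{traction}
 \Bigl|\int_\omega\sigma:\D\varphi\Bigr|\le CE\|\D\varphi\| .
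\end{equation}

The operator $\D^\circ:H^1(\omega)\to L^2(\omega)$ has closed range. For
$d\ge3$ this follows from Rellich's theorem and the trace-free Korn inequality
$\|\varphi\|_{H^1(\omega)}\le C(\|\D^\circ\varphi\|+\|\varphi\|)$, which holds
in Lipschitz domains \cite{Da}. For $d=2$, the two independent entries of
$\D^\circ\varphi$ are the real and imaginary parts of
$\overline\partial(\varphi_1+i\varphi_2)$. The Cauchy transform then shows
that the range consists of all trace-free symmetric $L^2$ fields.

Give $H^1(\omega)/\mathcal R$ the Hilbert norm $\|\D\varphi\|$. Decompose
$v=\varphi+\psi$, with $\psi\in\ker\D^\circ$ and $\varphi\perp\ker\D^\circ$.
Since the range is closed, $\|\D\varphi\|\le C\|\D^\circ v\|$. Orthogonality
means that $\int_\omega\diver\varphi\diver\psi=0$. So \eqref{traction} gives
\[
 2\tmu\|\D^\circ v\|^2+\tK\|\diver\varphi\|^2
 =\int_\omega\sigma:\D\varphi\le CE\|\D^\circ v\| .
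\]
Thus $\|\sigma^\circ\|\le CE$. Finally, choose $\varphi\in H^1(\omega)$ with
$\diver\varphi=p$ and $\|\nabla\varphi\|\le C\|p\|$, for instance the gradient
of a Newtonian potential. Then \eqref{traction} gives
$\|p\|\le C(E+\|\sigma^\circ\|)\le CE$.

\smallskip\noindent\textbf{Measurable inclusions.} Now let constants depend on
$\tmu$, and put $E^2=\int_Y\sigma:\nabla v$. Then $\D^\circ v$ and
$\sigma^\circ$ are bounded by $CE$ in $L^2(Y)$, and so are $\D v$ and $\sigma$
in $L^2(Y\setminus\omega)$. After subtracting a rigid displacement,
$\|v\|_{H^1(Y\setminus\overline{Y'})}\le CE$. Integration by parts gives
\[
 \|\nabla(\zeta v)\|_{L^2(Y)}^2\le2\|\D^\circ(\zeta v)\|_{L^2(Y)}^2\le CE^2 .
\]
This bounds the strain. Extend $p$ by a constant on $Y'\setminus\omega$ so that
it has mean zero on $Y'$. Since $|Y'\setminus\omega|\ge c(d,c_0)$, there is
$\varphi\in H_0^1(Y')$ with $\diver\varphi=p$ in $\omega$ and
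$\|\nabla\varphi\|_{L^2(Y')}\le C\|p\|_{L^2(\omega)}$. Testing the equation
with $\varphi$ gives $\|p\|_{L^2(\omega)}\le CE$. \qed

\section{Auxiliary proofs for the effective system}\label{app:effective}

We use two elementary properties of Lipschitz domains. First,
$\|W\|_{L^2(\Omega(t))}\le Ct^{1/2}\|NW\|_{L^2(\partial\Omega)}$. Second,
$\mathcal MW$ is bounded by a multiple of the Hardy--Littlewood maximal
function of $NW$ on the boundary, so
$\|\mathcal MW\|_{L^2(\partial\Omega)}\le C\|NW\|_{L^2(\partial\Omega)}$.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Let $\|f\|_*+\|h\|_{L^2(\partial\Omega)}=1$. Let $v_1=\Gamma*f$ be the smooth
solution of $-\diver(\hA\nabla v_1)=f$ in $\R^d$, and put $Z=\nabla v_1$. We
have $\|f\|_{H^{-1/2}(\R^d)}\le C$, and $|\widehat f(\xi)|\le C$ for
$|\xi|\le1$. Since $|\widehat Z|\le C|\xi|^{-1}|\widehat f|$ and $d\ge2$, it
follows that $\|Z\|_{H^{1/2}(B)}\le C$. Here $B$ is a fixed ball that contains
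all points within distance $2\diam\Omega$ of $\Omega$.

The set $O=B\setminus\overline\Omega$ is a finite union of Lipschitz domains,
and $Z$ is $\hA$-harmonic there. Caccioppoli's inequality and \eqref{fracP} on
Whitney balls of $O$ give $\|\delta_O^{1/2}\nabla Z\|_{L^2(O)}\le C$. By (E2),
the maximal function $N_OZ$ taken from $O$ satisfies
$\|N_OZ\|_{L^2(\partial O)}\le C$. In particular,
$\|Z\|_{L^2(\partial\Omega)}\le C$.

We now transfer this bound across $\partial\Omega$. For $z\in\partial\Omega$
and $r\le\diam\Omega$, we have $|O\cap B_r(z)|\ge cr^d$. Hence
\[
 r^{-d}\int_{B_r(z)}|Z|\le Cr^{-d}\int_{O\cap B_r(z)}|Z|+C\mathcal S(z),\qquad
 \mathcal S(z)^2=\int_B\int_B\frac{|Z(x)-Z(y)|^2\,dx\,dy}{(|x-z|+|y-z|)^{2d}} .
\]
The first term is bounded by the Hardy--Littlewood maximal function of $N_OZ$.
Moreover,
\[
 \int_{\partial\Omega}(|x-z|+|y-z|)^{-2d}\,dS(z)\le C|x-y|^{-d-1},
\]
so $\|\mathcal S\|_{L^2(\partial\Omega)}\le C[Z]_B$. Thus $\|Z\|_\X\le C$.

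The field $v_2=v-v_1$ is $\hA$-harmonic in $\Omega$, and
$\|\nabla v_2\|_{L^2(\Omega)}\le C$. Its traction is $h+\varrho-(\hA Z)n$,
where $n$ is the outer normal, and this is bounded in $L^2(\partial\Omega)$.
By (E1)--(E3), $\|\nabla v_2\|_\X\le C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bilinear}]
Let $\|W\|_\X=1$. Let $\psi_j$ be a standard partition of unity subordinate to
the balls $2B^j$. Put $a_j=\fint_{2B^j}W$ and $W_1=\sum_j\psi_ja_j$. Then
\[
 W-W_1=\sum_j\psi_j(W-a_j),\qquad\nabla W_1=\sum_j(a_j-W)\nabla\psi_j,\qquad
 NW_1\le C\mathcal MW .
\]
By \eqref{fracP},
\[
 \|\delta^{-1/2}(W-W_1)\|_{L^2(\Omega)}+\|\delta^{1/2}\nabla W_1\|_{L^2(\Omega)}
 +\|NW_1\|_{L^2(\partial\Omega)}\le C .
\]
This implies \eqref{layer}. By the Cauchy--Schwarz inequality, it also bounds
the contribution of $W-W_1$ to \eqref{bilinear}.

The function $W_2=\eta_\e W_1$ is Lipschitz and has compact support in
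$\Omega$. Since $\delta|\nabla\eta_\e|^2\le C\e^{-1}\mathbf 1_{\Omega(c_0\e)}$,
\begin{equation}\label{W2}
 \|\delta^{1/2}\nabla W_2\|_{L^2(\Omega)}+\|NW_2\|_{L^2(\partial\Omega)}\le C .
\end{equation}
It remains to bound $\int W_2\nabla Z$. This is Dahlberg's estimate, and we
include the argument. Bound \eqref{W2} is preserved under multiplication by a
fixed smooth function, and a piece supported at a fixed distance from
$\partial\Omega$ is harmless. We may therefore assume that $W_2$ is supported
in a chart where $\Omega$ lies above a Lipschitz graph.

In this chart let $\rho$ be the Dahlberg--Kenig--Stein adapted distance
\cite{D,DKPV}. It is smooth, it satisfies $\rho\simeq\delta$ and
$|\nabla\rho|\simeq1$, and $\delta|\nabla^2\rho|^2dx$ is a Carleson measure.
By Carleson's embedding theorem,
\begin{equation}\label{carleson}
 \int_\Omega\delta|\nabla^2\rho|^2|W_2|^2\le C\|NW_2\|_{L^2(\partial\Omega)}^2\le C .
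\end{equation}
For $\xi\ne0$, consider the linear map
\[
 M\longmapsto\bigl((\hA M)\xi,\
 (M_{i\alpha}\xi_\beta-M_{i\beta}\xi_\alpha)_{i,\alpha,\beta}\bigr).
\]
If the second component vanishes, then $M=a\otimes\xi$. If the first vanishes
too, ellipticity gives $a=0$. The map therefore has a left inverse that is
smooth in $\xi$, with uniform bounds for $|\xi|\simeq1$.

Take $M=\nabla Z$ and $\xi=\nabla\rho$. We find that every entry of $\nabla Z$
is a finite sum of terms $b(\nabla\rho)\,X\cdot\nabla\rho$ with $b$ smooth.
Here $X$ is either a row of $\hA\nabla Z$ or a field
$\partial_\alpha Z_i\,e_\beta-\partial_\beta Z_i\,e_\alpha$. In both cases
$\diver X=0$ and $|X|\le C|\nabla Z|$. Integrating by parts,
\[
\begin{aligned}
 \Bigl|\int W_2\,b(\nabla\rho)\,X\cdot\nabla\rho\Bigr|
 &=\Bigl|\int\rho\,X\cdot\nabla\bigl(W_2\,b(\nabla\rho)\bigr)\Bigr|\\
 &\le C\int\delta|\nabla Z|\bigl(|\nabla W_2|+|W_2||\nabla^2\rho|\bigr).
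\end{aligned}
\]
By \eqref{W2} and \eqref{carleson}, this is at most
$C\|\delta^{1/2}\nabla Z\|_{L^2(\Omega)}$.
\end{proof}

\end{document}
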